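\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Tm{T_{\max}}
\newcommand\io{\int_\Omega}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Chemotactic E.~coli colonies with large data]{Convergence for large data in a PDE model\\ of chemotactic {\it E.~coli} colonies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a chemotaxis system for active and inactive {\it E.~coli} bacteria, an attractant and a nutrient. Its solutions are known to approach a stationary pattern in dimension one, and for small data in dimensions two and three. We remove both the smallness and the restriction on the dimension when the sensitivity satisfies $\limsup_{s\to\infty}s|\chi'(s)|<\kappa_*$ with an explicit $\kappa_*$. This covers the usual saturating sensitivities, of any strength. Every global classical solution converges exponentially. Every other solution has a generalized continuation which becomes classical again and converges in the same way. The main tool is an $L^\infty$-estimate for solutions of small mass, valid in all dimensions although the mass is supercritical for $d\geq3$.
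\end{abstract}

\maketitle

\section{Introduction}

In the experiments of Budrene and Berg \cite{BB91,BB95}, chemotactic strains of {\it E.~coli} spread through soft agar and leave behind regular arrays of spots and rings. The bacteria move towards an attractant which they produce themselves, so the natural starting point for a model is the Keller--Segel system \cite{KS70} with a sensitivity function $\chi$,
\begin{equation}\label{KS}
u_t=\Delta u-\nabla\cdot(u\nabla\chi(c)),\qquad c_t=d_c\Delta c+\alpha u-\beta c .
\end{equation}
Aotani, Mimura and Mollee \cite{AMM} reproduced the observed patterns by adding a nutrient $n$ and a density $w$ of inactive bacteria; their system is \eqref{e1}--\eqref{e4} below. A colony pattern forms when the active bacteria $u$ disappear and $w$ tends to a profile $w_\infty(x)$.

Celi\'nski, Hilhorst, Karch, Mimura and Roux \cite{CHKMR} proved this convergence for all data if $d=1$. For $d\in\{2,3\}$ they proved it when $\|u_0\|_{q}$, $\|\nabla c_0\|_{2q}$ and $\|n_0\|_1$ are small, where $\frac d2<q<\frac d{d-2}$, and they asked whether smallness is needed for global existence and for convergence. A hyperbolic variant of the model is treated in \cite{HR}. The sensitivity used for the simulations in \cite{CHKMR} is
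\begin{equation}\label{hill}
\chi(c)=\frac{\chi_0c^2}{c^2+k_0}.
\end{equation}

Large data are difficult already for system \eqref{KS}. If $\chi$ is linear and $d\geq3$, solutions of arbitrarily small mass can blow up \cite{W13}. If $\chi(c)=\chi_0\ln c$ and $d_c=1$, solutions are global for $\chi_0<\sqrt{2/d}$ \cite{W11}. For $0<\chi'(s)\le K(1+s)^{-k}$ with $k>1$, boundedness for every $K$ was stated in \cite{W10b}; Mizukami and Yokota \cite{MY} report a gap in that proof and establish the result under a bound on $K$. Fujie and Senba \cite{FS} allow $\limsup_{s\to\infty}s\chi'(s)<d/(d-2)$ when the time scales of the two equations are well separated. In the plane, Ahn and Hwang \cite{AH} recently obtained bounded solutions whenever $0<\chi'(s)\to0$.

For $d\geq3$ and strong sensitivities, the available results concern generalized solutions. The closest to ours is by Lankeit and Winkler \cite{LW}, who construct them for $\chi(c)=\chi_0\ln c$ and $d_c=1$, provided $\chi_0<\sqrt8$ if $d=3$ and $\chi_0<d/(d-2)$ if $d\geq4$. Larger $\chi_0$ are reached in \cite{Z,Fu} with weaker notions of solution. These are existence results. Eventual smoothness was proved for a parabolic-elliptic logarithmic system in dimensions three and four \cite{AKL}. We know of no such result for the fully parabolic system with $d\geq3$ and a large sensitivity such as \eqref{hill}.

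In this paper we show that the colony pattern forms for data of any size and in any dimension, under a condition on $\chi$ at infinity only (Theorem \ref{main}). The proof rests on a new estimate for \eqref{KS}: a solution of small mass is bounded after a waiting time, however concentrated it was initially (Theorem \ref{smooth}). In the plane, global solutions converge without any additional condition on $\chi$ (Theorem \ref{plane}).

\subsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $s_+=\max\{s,0\}$. The measures $dx$ and $dx\,dt$ are omitted from integrals. Constants $C$ may change from line to line. They may always depend on $\Omega$ and on the coefficients and functions in the equations.

\section{Results and comments}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded domain with smooth boundary. We consider
\begin{align}
&u_t=\Delta u-\nabla\cdot(u\nabla\chi(c))+g(u)nu-b(n)u,\label{e1}\\
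&c_t=d_c\Delta c+\alpha u-\beta c,\label{e2}\\
&n_t=d_n\Delta n-\gamma g(u)nu,\label{e3}\\
&w_t=b(n)u,\label{e4}
\end{align}
with the boundary and initial conditions
\begin{equation}\label{bc}
\partial_\nu u=\partial_\nu c=\partial_\nu n=0\ \text{ on }\partial\Omega,\qquad (u,c,n,w)|_{t=0}=(u_0,c_0,n_0,w_0).
\end{equation}
The initial data are always non-negative, with $u_0,n_0,w_0\in C(\bar\Omega)$ and $c_0\in W^{1,p_0}(\Omega)$ for some $p_0>d$. We abbreviate $h=g(u)n-b(n)$.

\begin{assumption}\label{ass}
The constants $d_c,d_n,\alpha,\beta,\gamma$ are positive, and
\begin{itemize}
\item[(i)] $g\in C^1([0,\infty))$ is bounded and increasing, with $g(0)=0$;
\item[(ii)] $b\in C^1([0,\infty))$ is positive and decreasing;
\item[(iii)] $\chi\in C^2([0,\infty))$, $\chi'$ and $\chi''$ are bounded, and $\chi''$ is locally H\"older continuous.
\end{itemize}
\end{assumption}

These are the assumptions of \cite{CHKMR}, except for the H\"older continuity of $\chi''$, which we add only to be able to use Schauder theory. The problem has a unique classical solution on a maximal interval $[0,\Tm)$, see Proposition \ref{local}. In place of a smallness condition on the data, we require
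\begin{equation}\label{tail}
\limsup_{s\to\infty}s|\chi'(s)|<\kappa_*:=
\begin{cases}
\infty&\text{if }d=2,\\
3&\text{if }d=3\text{ and }d_c\geq2,\\
\min\{1,d_c\}\sqrt{8/(d-2)}&\text{otherwise.}
\end{cases}
\end{equation}
No sign or size condition is imposed on $\chi'$ on bounded intervals. In particular, \eqref{tail} holds for \eqref{hill} and for the receptor law $\chi_0c/(c+k_0)$, with arbitrary $\chi_0$, $k_0>0$, $d$ and $d_c$. It holds for $\chi_0\ln(1+c)$ if $|\chi_0|<\kappa_*$.

To pass a possible blow-up time we use a notion of solution of the type introduced in \cite{W15,LW}.

\begin{defi}\label{def}
A {\it generalized continuation} of the classical solution is a quadruple $(u,c,n,w)$ of non-negative functions on $\Omega\times(0,\infty)$ which agrees with it for $t<\Tm$ and has the following properties.
\begin{itemize}
\item[(a)] $u\in L^\infty(0,\infty;L^1(\Omega))$, $n$ is bounded, $c$ and $n$ satisfy the Duhamel formulas for \eqref{e2} and \eqref{e3}, and $w(t)=w_0+\int_0^tb(n)u\,ds$.
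\item[(b)] $\io u(t)=\io u_0+\int_0^t\io hu$ for almost all $t>0$.
\item[(c)] With $L=\ln(1+u)$ and $\Phi=\frac u{1+u}\nabla\chi(c)$, both $\nabla L$ and $\Phi$ belong to $L^2_{\rm loc}(\bar\Omega\times(0,\infty))$, and
\begin{equation}\label{super}
-\iint L\varphi_t\geq\iint(\nabla L-\Phi)\cdot(\varphi\nabla L-\nabla\varphi)+\iint\frac{hu}{1+u}\varphi
\end{equation}
for all non-negative $\varphi\in C_c^\infty(\bar\Omega\times(0,\infty))$.
\end{itemize}
\end{defi}

For smooth functions, (c) says that $u$ is a supersolution of \eqref{e1} with the Neumann condition, and (b) then forces equality. We can now state the main result.

\begin{theo}\label{main}
Let $d\geq2$, and let Assumptions \ref{ass} and condition \eqref{tail} hold. There is $\sigma>0$, and for every $M>0$ there are $T,C,\mu>0$, such that the following is true for all initial data with
\begin{equation}\label{M}
\|u_0\|_1+\|c_0\|_1+\|n_0\|_\infty\le M.
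\end{equation}
\begin{itemize}
\item[(i)] Either $\Tm=\infty$ or $\Tm\le T$.
\item[(ii)] The classical solution has a generalized continuation such that $u\in L^{1+\sigma}(\Omega\times(0,\infty))$ and $(u,c,n)$ is a classical solution for $t\geq T$.
\item[(iii)] For this continuation there are a constant $n_\infty\geq0$ and a non-negative function $w_\infty\in L^{1+\sigma}(\Omega)$ such that, for all $t\geq T$,
\begin{equation}\label{conv}
\|u(t)\|_\infty+\|c(t)\|_\infty+\|n(t)-n_\infty\|_\infty+\|w(t)-w_\infty\|_\infty\le Ce^{-\mu t}.
\end{equation}
\end{itemize}
In particular, every global classical solution is bounded and satisfies \eqref{conv}, with $w_\infty\in C(\bar\Omega)$.
\end{theo}

Thus the convergence obtained in \cite[Theorem 2.3]{CHKMR} for small data and $d\in\{2,3\}$ holds for all data and all $d$. Blow-up in infinite time is impossible, and $w_\infty$ contains no point masses. The constants do not depend on how concentrated $u_0$ and $c_0$ are. For $d=3$ and $d_c\geq2$, as in the simulations of \cite{CHKMR} where $d_c=10$, the constant $\kappa_*$ equals the value $d/(d-2)$ which appears in \cite{FS,LW}. The same is true for $d=4$ and $d_c\geq1$.

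Let us also say what we do not prove. We do not exclude singularities in the bounded interval $[\Tm,T]$. We do not know whether the continuation is unique, or whether $\kappa_*$ is optimal. Condition \eqref{tail} excludes linear $\chi$, which is allowed in the small data theorem of \cite{CHKMR}.

Theorem \ref{main} follows from an estimate for the system
\begin{equation}\label{sys}
u_t=\Delta u-\nabla\cdot(uS\nabla\chi(c))+hu,\qquad c_t=d_c\Delta c+\alpha u-\beta c,
\end{equation}
in which $S$ and $h$ are regarded as given functions of $(x,t)$.

\begin{theo}\label{smooth}
Let $d\geq2$, and let $\chi\in C^2([0,\infty))$ satisfy \eqref{tail}. There is $\sigma>0$ such that, for all $H,M>0$ and $\delta\in(0,\frac12]$, there are $C,\eps>0$ with the following property. Let $u,c\in C^{2,1}(\bar\Omega\times[0,1])$ be non-negative and solve \eqref{sys} with Neumann conditions, where $S\in C^1$, $0\le S\le1$, $h$ is continuous and $|h|\le H$. Assume that $\|u(t)\|_1+\|c(t)\|_1\le M$ on $[0,1]$. Then
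\begin{itemize}
\item[(i)] $\int_\delta^1\io u^{1+\sigma}\le C$;
\item[(ii)] if $\|u(t)\|_1\le\eps$ on $[0,1]$, then $u\le\delta$ in $\bar\Omega\times[\delta,1]$.
\end{itemize}
\end{theo}

The scaling $(u,c)\mapsto(\lambda^2u,c)(\lambda x,\lambda^2t)$ preserves the principal part of \eqref{sys} for every $\chi$, and multiplies the mass by $\lambda^{2-d}$. So for $d\geq3$ part (ii) derives boundedness from the smallness of a supercritical quantity.

Our starting point is the functional $\io u^pc^q$ with $p<1$, whose time derivative contains the good term $\io u^{p+1}c^{q-1}$. This structure is the basis of \cite{LW}. We combine it with De Giorgi's iteration, and we replace $c^q$ by products of heat potentials of the truncated density, taken with different diffusivities. This is what allows an arbitrary $d_c$ and an arbitrary $\chi$ on bounded intervals. A splitting of $c$ into a smooth part and a recently produced part is also used in \cite{AH}.

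In the plane the mass is scale invariant, and an elementary argument gives the following complement, in which \eqref{tail} is not needed.

\begin{theo}\label{plane}
Let $d=2$ and let Assumptions \ref{ass} hold. Every global classical solution satisfies \eqref{conv} for all $t\geq0$, with $w_\infty\in C(\bar\Omega)$ and with $C,\mu>0$ depending on the solution. Moreover, there is $\eps>0$ such that the solution is global whenever $\|u_0\|_1+\gamma^{-1}\|n_0\|_1\le\eps$.
\end{theo}

\section{Preliminary results on existence and large time behavior}

Fix $\zeta\in C^\infty(\R)$ with $0\le\zeta\le1$, $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For $j\geq1$, the {\it truncated problem} is \eqref{e1}--\eqref{bc} with the flux $u\nabla\chi(c)$ replaced by $u\zeta(u/j)\nabla\chi(c)$.

\begin{prop}\label{local}
Let Assumptions \ref{ass} hold. Problem \eqref{e1}--\eqref{bc} has a unique non-negative classical solution on a maximal interval $[0,\Tm)$, and $u$ is unbounded if $\Tm<\infty$. The truncated problem has a unique non-negative global classical solution $(u_j,c_j,n_j,w_j)$. The two solutions coincide on $[0,t]$ if one of them satisfies $u\le j$ there.
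\end{prop}

\begin{proof}
The first assertion is \cite[Proposition 3.1]{CHKMR}; note that a bound for $u$ gives a bound for $c$ in $W^{1,p_0}(\Omega)$. The same contraction argument applies to the truncated problem. Its chemotactic flux vanishes where $u_j\geq2j$. Testing with $(u_j-Ne^{Ht})_+$, where $N=\max\{2j,\|u_0\|_\infty\}$ and $H$ is a bound for $|h|$, gives $u_j\le Ne^{Ht}$. Hence $u_j$ is global. The last assertion follows from uniqueness.
\end{proof}

Let the data satisfy \eqref{M}. The following bounds hold for the original and for the truncated problem. By the maximum principle,
\begin{equation}\label{nH}
0\le n\le M,\qquad |h|\le H:=M\sup g+b(0).
\end{equation}
Integrating the equations, we find
\begin{equation}\label{mass}
\frac d{dt}\io\Big(u+\frac n\gamma\Big)\le-b(M)\io u,\qquad\frac d{dt}\io u=\io hu\le H\io u,
\end{equation}
and $\frac d{dt}\io c=\alpha\io u-\beta\io c$. Hence there is $M_1=M_1(M)$, independent of $j$, such that
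\begin{equation}\label{M1}
\|u(t)\|_1+\|c(t)\|_1+\int_0^t\|u(s)\|_1\,ds\le M_1
\end{equation}
as long as the solution exists. We also fix $\delta_0\in(0,\frac12]$ with $Mg(\delta_0)\le b(M)/2$. Then
\begin{equation}\label{neg}
h\le-b(M)/2\quad\text{wherever }u\le\delta_0 .
\end{equation}

The next lemma follows the last steps of the convergence proof in \cite{CHKMR}.

\begin{lemm}\label{decay}
Let $(u,c,n)$ solve \eqref{e1}--\eqref{e3} classically for $t\geq t_1$, with Neumann conditions, and let $w_t=b(n)u$. Assume that $n\le M$, $\|u(t)\|_1+\|c(t)\|_1\le M_1$ and $u\le N$ for $t\geq t_1$. Then, for $t\geq t_1+2$,
\begin{equation}\label{interp}
\|u(t)\|_\infty\le C(M,N)\sup_{t-1\le s\le t}\|u(s)\|_1^{1/(2d)} .
\end{equation}
If $N\le\delta_0$, there are $n_\infty$ and $w_\infty$ such that the left-hand side of \eqref{conv} is at most $Ce^{-\mu(t-t_1)}$ for $t\geq t_1+2$, where $C,\mu>0$ depend only on $M$.
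\end{lemm}

\begin{proof}
We use Lemma \ref{semi} throughout. The Duhamel formula for $c$ on $[t-1,t]$ gives $\|c(t)\|_{W^{1,\infty}}\le C$ for $t\geq t_1+1$. For $t\geq t_1+2$, the formula for $u$ then gives
\[
\|u(t)\|_\infty\le C\|u(t-1)\|_1+C\int_{t-1}^t(t-s)^{-3/4}\|u(s)\|_{2d}\,ds,
\]
and \eqref{interp} follows by interpolation.

If $N\le\delta_0$, then $\|u(t)\|_1$ decays exponentially by \eqref{neg}. So does $\|u(t)\|_\infty$ by \eqref{interp}, and so does $\|c(t)\|_\infty$ by comparison in \eqref{e2}. The source in \eqref{e3} decays exponentially in $L^\infty(\Omega)$. Hence the mean value of $n$ converges exponentially to some $n_\infty\geq0$, and the difference between $n$ and its mean value decays exponentially in $L^\infty(\Omega)$. Finally, put $w_\infty=w(t_1)+\int_{t_1}^\infty b(n)u\,ds$. Then $\|w(t)-w_\infty\|_\infty\le b(0)\int_t^\infty\|u(s)\|_\infty\,ds$.
\end{proof}

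\section{Smoothing of solutions with small mass}

In this section we prove Theorem \ref{smooth}, writing $D=d_c$. We need two auxiliary lemmas. The first compares a solution $v$ of a drift-diffusion equation with a weight $\Psi$.

\begin{lemm}\label{weight}
Let $\omega>0$, $0<p<1$, $\lambda>1/(4\omega)$ and $Q=\Omega\times(\tau,1)$. Let $v\geq0$ and $\Psi\geq1$ belong to $C^{2,1}(\bar Q)$ and satisfy $v(\tau)=0$, $\Psi(\tau)=1$ and
\[
v_t=\nabla\cdot(\omega\nabla v-vA-J)+R,\qquad\Psi_t=\nabla\cdot(\omega\nabla\Psi+\Psi E)+F .
\]
Here $R$ and $F\geq0$ are continuous, the fields $A,E,J$ and their $x$-derivatives are continuous, and $\nabla v,\nabla\Psi,A,E,J$ are tangential on $\partial\Omega$. Then, with $C=C(\omega,p,\lambda)$,
\begin{multline*}
\iint_Q\Big(1+\frac v\Psi\Big)^p\big(F-\lambda p\Psi|A+E|^2\big)\\
\le C\iint_Q\Big(|R|+\frac{|J|^2}{1+v}\Big)+C\io(\Psi(1)-1).
\end{multline*}
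\end{lemm}

\begin{proof}
Put $\xi=v/\Psi$, $G(\xi)=((1+\xi)^p-1)/p$ and $\Theta=G-\xi G'$. Then $0\le G\le\xi$, $0<G'\le1$, $G''=-(1-p)(1+\xi)^{p-2}$ and $\Theta'=-\xi G''$. Moreover,
\[
\Theta\geq\frac{1-p}p(1+\xi)^p-\frac1p,\quad
\frac{|G''|v^2}\Psi\le(1-p)(1+\xi)^p\Psi,\quad
\frac{|G''|}\Psi\le\frac1{1+v}.
\]
We have $(\Psi G(\xi))_t=G'v_t+\Theta\Psi_t$. Integrating by parts and using $\nabla v-\xi\nabla\Psi=\Psi\nabla\xi$, we obtain
\begin{align*}
\frac d{dt}\io\Psi G(\xi)
&=\io|G''|\nabla\xi\cdot\big(\omega\Psi\nabla\xi-v(A+E)-J\big)+\io(G'R+\Theta F)\\
&\geq-\io\frac{|G''|}{4\omega\Psi}|v(A+E)+J|^2-\io|R|+\io\Theta F .
\end{align*}
Since $\lambda>1/(4\omega)$, we have $|v(A+E)+J|^2/(4\omega)\le\lambda v^2|A+E|^2+C|J|^2$. Therefore
\begin{multline*}
\frac{1-p}p\io(1+\xi)^p\big(F-\lambda p\Psi|A+E|^2\big)\\
\le\frac d{dt}\io\Psi G(\xi)+\io\Big(|R|+\frac{C|J|^2}{1+v}+\frac Fp\Big).
\end{multline*}
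It remains to integrate in time, noting that $0\le\io\Psi G(\xi)\le\io v\le\iint_Q|R|$ and $\iint_QF=\io(\Psi(1)-1)$.
\end{proof}

The second lemma is the source of the constant $\kappa_*$. For $d=2$, we read $2/(d-2)$ and $d/(d-2)$ as $\infty$.

\begin{lemm}\label{alg}
Let $0<\kappa<\kappa_*$. There exist $a,k>0$ and $0<\ell<2/(d-2)$ such that
\begin{equation}\label{form}
\mathcal Q:=a(k+\ell)X^2-(a+D)kXZ+DkZ^2>\tfrac14\big(|a-1|X+\kappa Z\big)^2
\end{equation}
for all numbers $X,Z\geq0$ which are not both zero.
\end{lemm}

\begin{proof}
First let $a=1$ and $D_0=\min\{1,D\}$. If $D\neq1$, the choice $k=2D_0\ell/|D-1|$ gives
\[
\mathcal Q=(k+\ell)(X-D_0Z)^2+D_0^2\ell Z^2 .
\]
If $D=1$, then
\[
\mathcal Q=(k+\ell)\Big(X-\frac{k}{k+\ell}Z\Big)^2+\frac{k\ell}{k+\ell}Z^2,
\]
and we take $k$ large. In both cases \eqref{form} holds if $\kappa<2D_0\sqrt\ell$. This settles the first and third cases in \eqref{tail}.

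Now let $d=3$, $D\geq2$, $\kappa<3$, and take $a=\ell=2$. If $D>2$, the choice $k=6/(D-2)$ gives
\[
\mathcal Q=\big(2k+\tfrac{15}4\big)(X-Z)^2+\tfrac14(X+3Z)^2,
\]
which implies \eqref{form}. If $D=2$, then $\mathcal Q=2k(X-Z)^2+4X^2$. Since $4X^2>\frac14(X+\kappa Z)^2$ for $X=Z>0$, inequality \eqref{form} holds for large $k$. By homogeneity and compactness, it persists when $\ell$ is slightly decreased.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By \eqref{tail}, we can fix $0<\kappa<\kappa_*$, $K\geq\kappa$ and $s_0>0$ such that
\[
(1+s)|\chi'(s)|\le K\ \text{ for }s\geq0,\qquad(1+s)|\chi'(s)|\le\kappa\ \text{ for }s\geq s_0 .
\]
Let $a,k,\ell$ be given by Lemma \ref{alg}. For $0\le\tau\le1$, put $Q_\tau=\Omega\times(\tau,1)$ and
\[
I(\tau)=\iint_{Q_\tau}(u-\tau)_+,\qquad Y(\tau)=\sup_{\tau\le t\le1}\io(u(t)-\tau)_+ .
\]
Thus $\tau$ is both a starting time and a truncation level, and $I(\tau)\le Y(\tau)\le M$.

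In Steps 1--6 we fix $0\le\tau<\tau+\rho\le1$ and write $I=I(\tau)$, $Y=Y(\tau)$. Double integrals are over $Q_\tau$ unless indicated otherwise. The symbol $\lesssim$ stands for an inequality up to a factor $C\rho^{-N}$, where $C$ and $N$ may depend on $H$ and $M$, but not on $\tau$, $\rho$, $S$, $h$ or the solution.

\smallskip
{\it Step 1: Splitting of the drift.}
Let $f=\alpha e^{\beta t}(u-\tau)_+$. For $\omega>0$, let $P_\omega\geq0$ solve
\[
\partial_tP_\omega=\omega\Delta P_\omega+f,\qquad\partial_\nu P_\omega=0,\qquad P_\omega(\tau)=0 .
\]
Since $f$ is H\"older continuous, $P_\omega\in C^{2,1}(\bar Q_\tau)$. Moreover,
\begin{equation}\label{PL1}
\|P_\omega(t)\|_1\le\iint f\le CI .
\end{equation}
Put $z=P_D$ and $Z=\nabla\ln(1+z)$. From $\frac d{dt}\io\ln(1+z)\geq D\io|Z|^2$ we get
\begin{equation}\label{Z2}
D\iint|Z|^2\le\iint f\le CI .
\end{equation}

The function $y=e^{\beta t}c-z$ satisfies $y_t=D\Delta y+\alpha e^{\beta t}\min\{u,\tau\}$ and $y(\tau)=e^{\beta\tau}c(\tau)$. Hence $y\geq0$. Since $\|c(\tau)\|_1\le M$ and the source is bounded, Lemma \ref{semi} gives $|\nabla y|\lesssim1$ for $t\geq\tau+\rho/2$. We split the drift as
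\[
B:=S\nabla\chi(c)=A+A',\quad A=S\chi'(c)e^{-\beta t}\nabla z,\quad A'=S\chi'(c)e^{-\beta t}\nabla y .
\]
Because $z\le e^{\beta t}c$, we have $|A|\le(1+c)|\chi'(c)||Z|$, and $z\geq z_0:=e^\beta s_0$ implies $c\geq s_0$. Thus
\begin{equation}\label{drift}
\begin{gathered}
|A|\le K|Z|,\qquad|A|\le\kappa|Z|\ \text{ where }z\geq z_0,\\
|A'|\lesssim1\ \text{ for }t\geq\tau+\rho/2 .
\end{gathered}
\end{equation}

\smallskip
{\it Step 2: Truncation of $u$.}
Choose a smooth function $\eta$ with $\eta=0$ on $(-\infty,\tau+\rho/2]$, $\eta=1$ on $[\tau+\rho,\infty)$ and $0\le\eta'\le4/\rho$. Let $\Gamma(s)=\int_0^s\eta$. For $s\geq0$,
\[
(s-\tau-\rho)_+\le\Gamma(s)\le(s-\tau)_+,\qquad0\le s\Gamma'(s)-\Gamma(s)\le1,
\]
and $s\le1$ on the support of $\Gamma''$. Put $v=\eta(t)\Gamma(u)$, so that $v(\tau)=0$ and $f\geq\alpha v$. Below, $\eta$ means $\eta(t)$ and $\Gamma$ means $\Gamma(u)$. The chain rule gives
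\[
v_t=\nabla\cdot(\nabla v-vA-J)+R,
\]
where
\begin{align*}
J&=vA'+\eta(u\Gamma'-\Gamma)B,\\
R&=-\eta\Gamma''|\nabla u|^2+\eta u\Gamma''\nabla u\cdot B+\eta\Gamma'hu+\eta'\Gamma .
\end{align*}
The functions $v$, $J$, $R$ vanish outside the set $\mathcal E=\{t>\tau+\rho/2,\ u>\tau+\rho/2\}$. On $\mathcal E$ we have $1+u\lesssim u-\tau$. So \eqref{Z2} and \eqref{drift} give
\[
\iint_{\mathcal E}(1+u+|B|^2)\lesssim I .
\]
By Young's inequality,
\[
\big|R+\eta\Gamma''|\nabla u|^2\big|\le\tfrac12\eta\Gamma''|\nabla u|^2+\frac C\rho(u+|B|^2)\mathbf 1_{\mathcal E}.
\]
Integrating the equation for $v$ over $\Omega\times(\tau,t)$, we therefore obtain
\begin{equation}\label{energy}
\sup_{\tau\le t\le1}\io v(t)+\iint\eta\Gamma''|\nabla u|^2\lesssim I .
\end{equation}
This also bounds $\iint|R|$. Since $|J|^2/(1+v)\lesssim(u+|B|^2)\mathbf 1_{\mathcal E}$, we conclude that
\begin{equation}\label{RJ}
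\iint\Big(|R|+\frac{|J|^2}{1+v}\Big)\lesssim I .
\end{equation}

\smallskip
{\it Step 3: Two weighted estimates of $Z$.}
For $0<r<1$ and any $\omega>0$, the weight $\Psi=(1+z)^r$ satisfies the equation in Lemma \ref{weight} with
\[
E=(D-\omega)rZ,\qquad F=Dr(1-r)\Psi|Z|^2+\frac{r\Psi f}{1+z}.
\]
By \eqref{PL1}, $\io(\Psi(1)-1)\le CI$. Note also that $(1+v/\Psi)^p\Psi\geq(1+v)^p$.

We first apply the lemma to $v$, with $\omega=\lambda=1$ and $r=\frac12$. Fix $p_1\in(0,1)$ with $p_1(K+|D-1|/2)^2\le D/8$. Then $F-p_1\Psi|A+E|^2\geq\frac D8\Psi|Z|^2$, and \eqref{RJ} gives
\begin{equation}\label{vZ}
\iint(1+v)^{p_1}|Z|^2\lesssim I .
\end{equation}

Next we apply the lemma to $P_\omega$ in place of $v$. Now the drift and $J$ are zero and $R=f$. We take $\lambda=1/\omega$, and $r$ so small that $(D-\omega)^2r/\omega\le D(1-r)/2$. For every $\omega>0$ and every $p_2\in(0,1)$, this gives
\begin{equation}\label{UZ}
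\iint(1+P_\omega)^{p_2}|Z|^2\le C(\omega,p_2)I .
\end{equation}

\smallskip
{\it Step 4: The set where $z<z_0$.}
Put $V=P_a$. By Lemma \ref{kernel}, there are $\omega>0$ and $\vartheta\in(0,1)$ such that $V\le Cz^\vartheta P_\omega^{1-\vartheta}$. Hence $1+V\le C(1+P_\omega)^{1-\vartheta}$ where $z<z_0$. Let $0<p\le\vartheta p_1/2$ and $p_2=(1-\vartheta)/(1-\vartheta/2)<1$. By Young's inequality,
\[
(1+v)^p(1+P_\omega)^{1-\vartheta}\le(1+v)^{p_1}+(1+P_\omega)^{p_2}.
\]
Thus \eqref{vZ} and \eqref{UZ} give
\begin{equation}\label{low}
\iint_{\{z<z_0\}}(1+v)^p(1+V)|Z|^2\lesssim I .
\end{equation}

\smallskip
{\it Step 5: Gain of integrability.}
Fix $m$ with $1+\ell<m<d/(d-2)$. For small $p\in(0,\vartheta p_1/2]$, put
\[
r=pk,\qquad q=1-p(k+\ell),\qquad\sigma=p\Big(1-\frac{1+\ell}m\Big).
\]
We require $q>0$ and $m(1+\sigma)<d/(d-2)$; one more smallness condition on $p$ is imposed below. We use the weight
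\[
\Psi=(1+V)^q(1+z)^r,
\]
and we write $X=\nabla\ln(1+V)$. Then
\[
\frac{\Psi_t}\Psi=q\Big(a\nabla\cdot X+a|X|^2+\frac f{1+V}\Big)+r\Big(D\nabla\cdot Z+D|Z|^2+\frac f{1+z}\Big)
\]
and $\nabla\Psi=\Psi(qX+rZ)$. It follows that $\Psi_t=\nabla\cdot(\nabla\Psi+\Psi E)+F$, where
\begin{align*}
E&=(a-1)qX+(D-1)rZ,\\
F&=p\Psi F_0+\Psi f\Big(\frac q{1+V}+\frac r{1+z}\Big),\\
F_0&=aq(k+\ell)|X|^2-(a+D)qk\,X\cdot Z+Dk(1-r)|Z|^2 .
\end{align*}
As $p\to0$, we have $q\to1$ and $r\to0$. By \eqref{form} and compactness, we can therefore fix $\lambda>\frac14$, $\eps_0>0$ and $p$ such that
\[
F_0-\lambda\big(|a-1||X|+(\kappa+|D-1|r)|Z|\big)^2\geq\eps_0(|X|^2+|Z|^2).
\]
In particular $F\geq0$. Replacing $\kappa$ by $K$ lowers the left-hand side by at most $C(|X||Z|+|Z|^2)\le\eps_0|X|^2+C|Z|^2$. In view of \eqref{drift}, this shows that
\[
F_0-\lambda|A+E|^2\geq-C|Z|^2\mathbf 1_{\{z<z_0\}} .
\]

Where $z<z_0$, we have $(1+v/\Psi)^p\Psi\le C(1+v)^p(1+V)$. Since $q+r<1$, we also have $\Psi-1\le V+z$. So Lemma \ref{weight} with $\omega=1$, together with \eqref{PL1}, \eqref{RJ} and \eqref{low}, yields
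\[
\iint\Big(1+\frac v\Psi\Big)^p\Psi f\Big(\frac q{1+V}+\frac r{1+z}\Big)\lesssim I .
\]
Let $W=1+\min\{V,z\}$. Then $\Psi\geq W^{1-p\ell}$, and hence
\[
(1+v/\Psi)^p\Psi\geq v^p\Psi^{1-p}\geq v^pW^{1-p(1+\ell)}.
\]
The last bracket in the integral is at least $\min\{q,r\}/W$. Using $f\geq\alpha v$ and $W\le1+V$, we arrive at
\begin{equation}\label{gain}
\iint v^{1+p}(1+V)^{-p(1+\ell)}\lesssim I .
\end{equation}

Where $v\geq(1+V)^m$, the integrand in \eqref{gain} is at least $v^{1+\sigma}$. Elsewhere, $v^{1+\sigma}\le Cv$ if $V\le1$, and $v^{1+\sigma}\le CV^{m(1+\sigma)}$ if $V>1$. Since $m(1+\sigma)<d/(d-2)$, Lemma \ref{semi} gives
\[
\|V(t)\|_{m(1+\sigma)}\le C\sup_{\tau\le s\le1}\|f(s)\|_1\le CY .
\]
Recalling \eqref{energy} and $I\le Y\le M$, we obtain
\begin{equation}\label{high}
\iint v^{1+\sigma}\lesssim Y .
\end{equation}
The exponent $\sigma$ does not depend on $H$ or $M$. With $\tau=0$ and $\rho=\delta$, this proves~(i).

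\smallskip
{\it Step 6: A superlinear inequality.}
On $Q_{\tau+\rho}$, consider $\phi=\Gamma'(u)$. We have $|\nabla\phi|^2\le(4/\rho)\Gamma''|\nabla u|^2$, so $\iint_{Q_{\tau+\rho}}|\nabla\phi|^2\lesssim Y$ by \eqref{energy}. Since $0\le\phi\le1$ and $\phi=0$ where $u\le\tau+\rho/2$, we also have $\|\phi(t)\|_2^2\lesssim Y$. Moreover, $\phi=1$ where $u\geq\tau+\rho$. The Gagliardo--Nirenberg inequality
\[
\io\phi^{2+4/d}\le C\|\phi\|_2^{4/d}\big(\|\nabla\phi\|_2^2+\|\phi\|_2^2\big)
\]
therefore gives $|Q_{\tau+\rho}\cap\{u>\tau+\rho\}|\lesssim Y^{1+2/d}$. On $Q_{\tau+\rho}$ we have $(u-\tau-\rho)_+\le v$. By H\"older's inequality and \eqref{high}, and by \eqref{energy}, we conclude that
\begin{equation}\label{rec}
I(\tau+\rho)\lesssim Y(\tau)^{1+\sigma'},\qquad Y(\tau+\rho)\lesssim I(\tau),
\end{equation}
where $\sigma'=\frac{2\sigma}{d(1+\sigma)}>0$.

\smallskip
{\it Step 7: Iteration.}
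Let $\tau_i=\delta(1-2^{-i})$ and $\rho=\delta2^{-i-2}$, so that $\tau_{i+1}=\tau_i+2\rho$. We use the first inequality in \eqref{rec} at $\tau_i$ and the second at $\tau_i+\rho$. This gives
\[
Y(\tau_{i+1})\le C_1^{i+1}Y(\tau_i)^{1+\sigma'}\qquad(i\geq0)
\]
with $C_1=C_1(H,M,\delta)>1$. If $Y(0)\le\eps:=C_1^{-1/\sigma'-1/\sigma'^2}$, induction shows that $Y(\tau_i)\le\eps C_1^{-i/\sigma'}$. Hence $Y(\delta)=0$, which is (ii).
\end{proof}

\section{Problem with large data}

\begin{proof}[Proof of Theorem \ref{main}]
We work with the truncated solutions from Proposition \ref{local}. By \eqref{nH} and \eqref{M1}, Theorem \ref{smooth} applies to $(u_j,c_j)$ on every interval $[t,t+1]$ with $t>0$. Here $S=\zeta(u_j/j)$, and $M$ is replaced by $M_1$. The constants do not depend on $j$ or $t$.

\smallskip
{\it Step 1: There is $T_1=T_1(M)$ such that $u_j\le\delta_0$ for all $t\geq T_1$ and all $j$.}
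Let $\eps$ be given by Theorem \ref{smooth} for $\delta=\delta_0$, and put $T_1=2+M_1e^{2H}/\eps$. By \eqref{M1}, there is $\tau\in[1,T_1-1]$ with $\|u_j(\tau)\|_1\le\eps e^{-2H}$. Let $t_i=\tau+1+i/2$. We claim that, for all $i\geq0$,
\[
\|u_j(t)\|_1\le\eps e^{-H}\quad\text{on }[\tau,t_i].
\]
For $i=0$ this follows from \eqref{mass}. If it holds for some $i$, then $\|u_j(t)\|_1\le\eps$ on $[\tau,t_{i+1}]$, again by \eqref{mass}. Theorem \ref{smooth}(ii) on $[t_{i+1}-1,t_{i+1}]$ gives $u_j\le\delta_0$ on $[t_i,t_{i+1}]$. By \eqref{neg}, the mass does not increase on this interval, so the claim holds for $i+1$. Along the way we have shown that $u_j\le\delta_0$ for $t\geq\tau+1$.

In particular, the truncation is inactive for $t\geq T_1$. We set $T=T_1+3$.

\smallskip
{\it Step 2: The case $\Tm>T_1$.}
Choose $j\geq1$ with $u\le j$ on $[0,T_1]$. Then $u_j=u$ on this interval, and $u_j\le\delta_0<j$ afterwards. So the $j$th truncated solution solves the original problem for all times, and $\Tm=\infty$. This proves (i). In this case Lemma \ref{decay} gives (ii) and (iii), and $w_\infty$ is continuous as a uniform limit of continuous functions.

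\smallskip
{\it Step 3: Compactness.}
From now on, let $\Tm\le T_1$. On every compact subinterval of $[0,\Tm)$, the truncated solutions coincide with the classical one for large $j$. Fix $0<t_0<\min\{1,\Tm\}$, $t'>t_0$ and $Q=\Omega\times(t_0,t')$, and consider only $j$ for which the solutions coincide on $[0,t_0]$. By Theorem \ref{smooth}(i), the sequence $(u_j)$ is bounded in $L^{1+\sigma}(Q)$.

We claim that $|\nabla\chi(c_j)|^2$ is uniformly integrable on $Q$. Given $\Lambda\geq1$, write $e^{\beta t}c_j=z+y$, where $z$ solves the Neumann problem
\[
z_t=d_c\Delta z+\alpha e^{\beta t}(u_j-\Lambda)_+,\qquad z(t_0)=0 .
\]
The function $y\geq0$ has a source bounded by $C\Lambda$ and a fixed $C^2$ initial value, so $|\nabla y|\le C\Lambda$ by Lemma \ref{semi}. As in \eqref{Z2} and \eqref{drift},
\begin{gather*}
|\nabla\chi(c_j)|\le K|\nabla\ln(1+z)|+C\Lambda,\\
\iint_Q|\nabla\ln(1+z)|^2\le C\iint_Q(u_j-\Lambda)_+\le C\Lambda^{-\sigma}.
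\end{gather*}
Hence $\iint_{\mathcal A}|\nabla\chi(c_j)|^2\le C\Lambda^{-\sigma}+C\Lambda^2|\mathcal A|$ for every measurable $\mathcal A\subset Q$, which proves the claim.

Put $L_j=\ln(1+u_j)$, $\Phi_j=\frac{u_j\zeta(u_j/j)}{1+u_j}\nabla\chi(c_j)$ and $h_j=g(u_j)n_j-b(n_j)$. Then
\begin{equation}\label{Lj}
\partial_tL_j=\nabla\cdot(\nabla L_j-\Phi_j)+(\nabla L_j-\Phi_j)\cdot\nabla L_j+\frac{h_ju_j}{1+u_j}.
\end{equation}
Integration over $Q$ and Young's inequality bound $\nabla L_j$ in $L^2(Q)$. So $L_j$ is bounded in $L^2(t_0,t';W^{1,2}(\Omega))$, and $\partial_tL_j$ is bounded in $L^1(t_0,t';(W^{1,d+1}(\Omega))^*)$. The same bounds hold for $n_j$, as one sees by testing \eqref{e3} with $n_j$.

By the Aubin--Lions lemma \cite{Si} and a diagonal argument in $t'$, a subsequence satisfies $u_j\to u$ and $n_j\to n$ almost everywhere, and $\nabla L_j\rightharpoonup\nabla L$ in $L^2(Q)$. The $L^{1+\sigma}$-bound gives $u_j\to u$ in $L^1(Q)$. By the Duhamel formula and Lemma \ref{semi}, $c_j\to c$ in $L^1(t_0,t';W^{1,1}(\Omega))$. Along a further subsequence, $c_j$ and $\nabla c_j$ converge almost everywhere. Vitali's theorem now gives $\Phi_j\to\Phi$ strongly in $L^2(Q)$.

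\smallskip
{\it Step 4: Passage to the limit.}
The limit agrees with the classical solution for $t<\Tm$, and we define $w$ as in Definition \ref{def}(a). The reaction terms converge in $L^1(Q)$, so (a) and (b) hold. Now test \eqref{Lj} with $\varphi\geq0$. The term $\iint\varphi|\nabla L_j|^2$ is weakly lower semicontinuous, and all other terms converge. This gives \eqref{super}. Thus we have a generalized continuation, with $u\in L^{1+\sigma}(\Omega\times(0,t'))$ for all $t'$.

For $t>T_1$, the truncated solutions solve the original equations and satisfy $u_j\le\delta_0$. By Lemma \ref{semi}, $c_j$ and $\nabla c_j$ are bounded uniformly in $j$ on compact subintervals of $(T_1,\infty)$. The parabolic H\"older and Schauder estimates \cite{LSU} then make $(u_j,c_j,n_j)$ compact in $C^{2,1}$ on such intervals. Hence the limit is a classical solution for $t>T_1$, with $u\le\delta_0$. Lemma \ref{decay} with $t_1=T_1+1$ gives \eqref{conv}. Consequently $u\in L^{1+\sigma}(\Omega\times(0,\infty))$, and $w_\infty=w_0+\int_0^\infty b(n)u\,ds$ belongs to $L^{1+\sigma}(\Omega)$.
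\end{proof}

\section{Problem in two space dimensions}

\begin{proof}[Proof of Theorem \ref{plane}]
We first show that there is $\eps\in(0,1)$, independent of the data, with the following property: if $\|u(t)\|_1\le\eps$ on $[t_0,\Tm)$ for some $t_0\in(0,\Tm)$, then $u$ is bounded.

Suppose that $u$ is unbounded. Then there are times $t$ for which
\[
N:=\|u(t)\|_\infty=\max_{t_0\le s\le t}\|u(s)\|_\infty
\]
is arbitrarily large. We may assume that $N\geq1$ and $t-1/N\geq t_0$. For $s\in[t_0,t]$, Lemma \ref{semi} gives
\begin{align*}
\|\nabla c(s)\|_\infty&\le C'+C\int_0^\infty e^{-\beta r}\min\big\{(1+r^{-1/2})N,\ (1+r^{-3/2})\eps\big\}\,dr\\
&\le C'+C\sqrt{\eps N},
\end{align*}
where we split the integral at $r=\eps/N$. Only $C'$ depends on the solution, through $c(t_0)$. The Duhamel formula for $u$ on $[t-1/N,t]$ now yields
\[
N\le C\eps N+C\sqrt N\big(C'+\sqrt{\eps N}\big)+H .
\]
If $C(\eps+\sqrt\eps)\le\frac12$, this is impossible for large $N$.

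By \eqref{mass}, $\|u(t)\|_1\le\|u_0\|_1+\gamma^{-1}\|n_0\|_1$. So the solution is global if the right-hand side is at most $\eps$. For any global solution, \eqref{mass} and \eqref{M1} imply $\|u(t)\|_1\to0$. Hence $u$ is bounded, and $\|u(t)\|_\infty\to0$ by \eqref{interp}. The second part of Lemma \ref{decay} completes the proof.
\end{proof}

\appendix
\section{Parabolic estimates}

Let $e^{t\Delta}$ be the Neumann heat semigroup in $\Omega$, and let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$. The following estimates are standard; see \cite[Lemma 1.3]{W10a} and \cite[Lemma A.1]{CHKMR}.

\begin{lemm}\label{semi}
Let $1\le q\le p\le\infty$ and $\theta=\frac d2(\frac1q-\frac1p)$. For all $t>0$,
\begin{align*}
\|e^{t\Delta}f\|_p&\le C(1+t^{-\theta})\|f\|_q,\\
\|\nabla e^{t\Delta}f\|_p&\le C(1+t^{-\theta-1/2})\|f\|_q,\\
\|e^{t\Delta}\nabla\cdot A\|_p&\le C(1+t^{-\theta-1/2})\|A\|_q,
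\end{align*}
where $A$ is a $C^1$ vector field tangential on $\partial\Omega$. If $\io f=0$, the first estimate holds with the additional factor $e^{-\lambda_1t}$. If $f\in C^2(\bar\Omega)$ and $\partial_\nu f=0$, then $\|\nabla e^{t\Delta}f\|_\infty\le C\|f\|_{C^2}$.
\end{lemm}

The last assertion follows from the gradient estimate and, for $t\le1$, from the identity $e^{t\Delta}f=f+\int_0^te^{s\Delta}\Delta f\,ds$.

We also use the two-sided Gaussian bounds for the kernel $\mathcal G_t$ of $e^{t\Delta}$. There is $C_0\geq1$ such that
\begin{equation}\label{gauss}
\frac1{C_0}e^{-C_0|x-x'|^2/t}\le\frac{\mathcal G_t(x,x')}{1+t^{-d/2}}\le C_0e^{-|x-x'|^2/(C_0t)}
\end{equation}
for all $t>0$ and $x,x'\in\Omega$. This is the case of a smooth bounded domain in \cite[Chapter 3]{GS}. There the inner distance is equivalent to the Euclidean one, and balls of radius $\sqrt t$ have volume comparable to $\min\{1,t^{d/2}\}$.

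\begin{lemm}\label{kernel}
Let $a,D>0$. There are $\omega>0$, $\vartheta\in(0,1)$ and $C>0$ such that, for every continuous $f\geq0$, the potentials $P_\lambda(t)=\int_\tau^te^{\lambda(t-s)\Delta}f(s)\,ds$ satisfy
\[
P_a\le CP_D^\vartheta P_\omega^{1-\vartheta}.
\]
\end{lemm}

\begin{proof}
Take $\omega=2C_0^2a$ and $\vartheta=\min\{\frac12,D/(2C_0^2a)\}$. Then
\[
C_0\Big(\frac\vartheta D+\frac{1-\vartheta}\omega\Big)\le\frac1{C_0a},
\]
so \eqref{gauss} gives $\mathcal G_{at}\le C\mathcal G_{Dt}^\vartheta\mathcal G_{\omega t}^{1-\vartheta}$. It remains to apply H\"older's inequality with respect to the measure $f(x',s)\,dx'\,ds$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} J.~Ahn, S.~Hwang, {\it Boundedness in 2D fully parabolic Keller--Segel--fluid system with signal-dependent sensitivity}, arXiv:2612.21636.

\bibitem{AKL} J.~Ahn, K.~Kang, J.~Lee, {\it Eventual smoothness and stabilization of global weak solutions in parabolic-elliptic chemotaxis systems with logarithmic sensitivity}, Nonlinear Anal. Real World Appl. 49 (2019), 312--330.

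\bibitem{AMM} A.~Aotani, M.~Mimura, T.~Mollee, {\it A model aided understanding of spot pattern formation in chemotactic E.~coli colonies}, Jpn. J. Ind. Appl. Math. 27 (2010), 5--22.

\bibitem{BB91} E.~O.~Budrene, H.~C.~Berg, {\it Complex patterns formed by motile cells of Escherichia coli}, Nature 349 (1991), 630--633.

\bibitem{BB95} E.~O.~Budrene, H.~C.~Berg, {\it Dynamics of formation of symmetrical patterns by chemotactic bacteria}, Nature 376 (1995), 49--53.

\bibitem{CHKMR} R.~Celi\'nski, D.~Hilhorst, G.~Karch, M.~Mimura, P.~Roux, {\it Mathematical treatment of PDE model of chemotactic E.~coli colonies}, arXiv:2003.06010.

\bibitem{Fu} M.~Fuest, {\it Strong convergence of weighted gradients in parabolic equations and applications to global generalized solvability of cross-diffusive systems}, arXiv:2202.00317.

\bibitem{FS} K.~Fujie, T.~Senba, {\it A sufficient condition of sensitivity functions for boundedness of solutions to a parabolic-parabolic chemotaxis system}, Nonlinearity 31 (2018), 1639--1672.

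\bibitem{GS} P.~Gyrya, L.~Saloff-Coste, {\it Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque 336 (2011).

\bibitem{HR} D.~Hilhorst, P.~Roux, {\it A hyperbolic-elliptic-parabolic PDE model describing chemotactic E.~coli colonies}, arXiv:2011.00651.

\bibitem{KS70} E.~F.~Keller, L.~A.~Segel, {\it Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. 26 (1970), 399--415.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, {\it Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LW} J.~Lankeit, M.~Winkler, {\it A generalized solution concept for the Keller--Segel system with logarithmic sensitivity: global solvability for large nonradial data}, NoDEA Nonlinear Differential Equations Appl. 24 (2017), Art.~49.

\bibitem{MY} M.~Mizukami, T.~Yokota, {\it A unified method for boundedness in fully parabolic chemotaxis systems with signal-dependent sensitivity}, Math. Nachr. 290 (2017), 2648--2660.

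\bibitem{Si} J.~Simon, {\it Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{W10a} M.~Winkler, {\it Aggregation vs.~global diffusive behavior in the higher-dimensional Keller--Segel model}, J. Differential Equations 248 (2010), 2889--2905.

\bibitem{W10b} M.~Winkler, {\it Absence of collapse in a parabolic chemotaxis system with signal-dependent sensitivity}, Math. Nachr. 283 (2010), 1664--1673.

\bibitem{W11} M.~Winkler, {\it Global solutions in a fully parabolic chemotaxis system with singular sensitivity}, Math. Methods Appl. Sci. 34 (2011), 176--190.

\bibitem{W13} M.~Winkler, {\it Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system}, J. Math. Pures Appl. 100 (2013), 748--767.

\bibitem{W15} M.~Winkler, {\it Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities}, SIAM J. Math. Anal. 47 (2015), 3092--3115.

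\bibitem{Z} A.~Zhigun, {\it Generalised supersolutions with mass control for the Keller--Segel system with logarithmic sensitivity}, arXiv:1804.05333.

\end{thebibliography}

\end{document}
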